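\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}
\title[High-dimensional regression and white noise]{Asymptotic equivalence of high-dimensional additive regression and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random design regression model $Y=\sum_{j\le q}f_j(X_j)+\epsilon$ with at most $s$ nonzero components, and ask when it is asymptotically equivalent to Gaussian white noise in the sense of Le Cam. Suppose that the components have smoothness $\beta>1/2$. If $s=q$, we show under an angle condition that the Le Cam distance has the exact order $\min(1,s\,n^{-(2\beta-1)/(4\beta+2)})$. For weakly dependent covariates, the same order holds in the sparse model, even if $q$ grows exponentially in a power of $n$. Pairwise independence of the covariates is not enough for this. For sparse linear regression with independent bounded covariates, $q\ge n^3$ and $s\to\infty$, we prove that equivalence with the Gaussian sequence model holds if and only if $s\log q=o(\sqrt n)$. The proofs compare the empirical and the population geometry of sumspaces, one resolution level at a time.
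\end{abstract}
\maketitle

\section{Introduction}
We study the additive regression model with random design
\begin{equation}\label{eq:model}
Y=\sum_{j=1}^q f_j(X_j)+\epsilon,
\end{equation}
in which at most $s$ of the functions $f_j$ are nonzero. Both $s$ and $q$ may grow with the sample size $n$, and $q$ may be far larger than $n$. A special case is the sparse linear model
\begin{equation}\label{eq:lin}
Y=\sum_{j=1}^q\theta_jX_j+\epsilon.
\end{equation}
Our question is for which $(n,q,s)$ these models can be replaced by a Gaussian white noise model in all decision problems with bounded loss.

In fixed dimension, much is known. Brown and Low \cite{BL} proved the asymptotic equivalence of univariate regression and white noise for smoothness above $1/2$, and Brown and Zhang \cite{BZ} showed that this restriction is needed. Random designs were treated by Brown, Cai, Low, and Zhang \cite{BCLZ} on the interval, by Rei{\ss} \cite{R} on the cube, and by Kroll \cite{Kr} on the sphere. Meister \cite{Me} considered functional linear regression. For univariate density estimation, equivalence is due to Nussbaum \cite{N}, and Ray and Schmidt-Hieber \cite{RS} found the order of the Le Cam distance for smoothness at most one.

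The work closest to ours is that of Jirak, Meister, and Rohde \cite{JMR}. They proved asymptotic equivalence for the additive model when the number of components increases moderately with $n$. Two questions remain. The first is how fast the number of components may grow. The second is whether equivalence is possible at all when $q>n$. Sparse additive models with $q>n$ have been analyzed both in white noise \cite{DIT,GI} and in regression \cite{RWY}, but we know of no equivalence theorem connecting the two. The usual approach conditions on the design and shows that an empirical Gram matrix is close to its expectation. For $q>n$ this matrix is singular.

We answer both questions. For components of smoothness $\beta>1/2$ and $s=q$, equivalence holds if and only if
\begin{equation}\label{eq:thr}
s=o\big(n^{\frac{2\beta-1}{4\beta+2}}\big),
\end{equation}
and we find the order of the Le Cam distance. The dependence between the covariates enters only through an angle condition. For weakly dependent covariates, \eqref{eq:thr} remains necessary and sufficient in the sparse model, as long as $\log q\le n^{1/(4\beta+2)}$. In the linear model \eqref{eq:lin}, the condition $s\log q=o(\sqrt n)$ is sufficient, and it is necessary for independent covariates if $q\ge n^3$ and $s\to\infty$. The function classes are specified in Section \ref{sec:app}, where Remark \ref{rem:gap} also lists the cases in which a gap remains.

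We use some tools from the geometric approach of Wahl \cite{W} to the estimation of one component in the presence of a complex nuisance component. There, angle conditions make the decomposition in a sumspace stable, and the empirical cross terms between two subspaces are bounded through a comparison of the $\infty$-norm with the $2$-norm. We use such an angle condition, and a bound of this kind at every resolution level. For $q>n$, we assume a similar stable decomposition in a second sumspace, formed by the functions that are centered given all covariates but one.

Several other ideas are borrowed. The triangular treatment of the Gram matrix goes back to the Cholesky construction in \cite{R}. Coupling of likelihood ratios and localization by sample splitting are as in \cite{LY,N}. The use of Stein identities to control a flow towards the Gaussian law comes from Ledoux, Nourdin, and Peccati \cite{LNP} and Bonis \cite{Bo}, and Stein kernels were derived from a spectral gap by Courtade, Fathi, and Pananjady \cite{CFP}.

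Sections \ref{sec:fr} and \ref{sec:main} contain the assumptions and Theorems \ref{thm1}--\ref{thm4}. Section \ref{sec:app} specializes them to concrete models. The theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3}, and the remaining proofs are collected in the Appendix.

\section{The framework}\label{sec:fr}
\subsection{The two experiments}
Let $X=(X_1,\dots,X_q)$ have a known distribution $P$ on a product of standard Borel spaces. We write $\|\cdot\|_r$ for the norm of $L^r(P)$, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the inner product. Let $H_j$ be the space of centered square integrable functions of $X_j$, and let $H=H_1\oplus\dots\oplus H_q$. An element $g=(g_j)\in H$ is also regarded as the function $\sum_jg_j(x_j)$, and we set
\[
|g|_r=\Big(\sum_{j=1}^q\|g_j\|_r^2\Big)^{1/2},\qquad |g|=|g|_2 .
\]
Given classes $\F_j\subseteq H_j$ containing $0$, and $1\le s\le q$, the parameter space is
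\[
\F=\{f\in H:\ f_j\in\F_j\text{ for all }j,\ f_j\ne0\text{ for at most $s$ indices }j\}.
\]
In the experiment $\mathcal R_n$ we observe $n$ independent copies $(X^i,Y^i)$ of $(X,Y)$ from \eqref{eq:model}, where $\epsilon\sim N(0,1)$ is independent of $X$. In the experiment $\mathcal W_n$ we observe
\[
\mathbb Y(\phi)=\langle f,\phi\rangle+n^{-1/2}\mathbb W(\phi),\qquad\phi\in L^2(P),
\]
where $\mathbb W$ is an isonormal process, realized through its coordinates in an orthonormal basis. If the $X_j$ are pairwise independent, then $\mathcal W_n$ reduces by sufficiency to $q$ independent white noise models, one for each $f_j$.

Consider two Markov kernels between the sample spaces, one in each direction. We say that they have \emph{error} $e(f)$ at $f$ if each of them maps the law of one experiment to within $e(f)$, in total variation, of the law of the other. The Le Cam distance $\Delta_n$ is the infimum of $\sup_{f\in\F}e(f)$ over all such pairs. Bayes risks in the two experiments differ by at most $\Delta_n$ for every loss with values in $[0,1]$. The experiments are asymptotically equivalent if $\Delta_n\to0$.

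\subsection{The main assumptions}
All objects may depend on $n$, except for two constants $\kappa\ge1$ and $\beta>1/2$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on these two.

\begin{assumption}\label{A1}
For all $g\in H$, we have $\kappa^{-1}|g|^2\le\|g\|^2\le\kappa|g|^2$.
\end{assumption}

For $q=2$, this says that the minimal angle between $H_1$ and $H_2$ is bounded away from zero \cite[Lemma 1]{W}. It holds for every $q$ if the covariates are pairwise independent, or if $P$ has a density with respect to a product probability measure that is bounded above and below.

The second assumption concerns approximation in $L^r$. The number $K$ is the effective dimension of one component.

\begin{assumption}\label{A2}
There are a number $K\ge1$ and finite-dimensional spaces $U_{j0}\subseteq U_{j1}\subseteq\dots\subseteq H_j$, with orthogonal projections $\Pi_{jl}$, such that for all $j$, $l\ge0$, $g\in U_{jl}$, and $f_j\in\F_j$,
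\[
\|g\|_\infty^2\le\kappa K2^l\|g\|^2,\qquad\|f_j\|\le\kappa,\qquad\|f_j-\Pi_{jl}f_j\|_r\le\kappa2^{-\beta l}\sqrt{K/n}.
\]
\end{assumption}

We often use the following fact. If $\|g\|_\infty^2\le D\|g\|^2$ on a space with orthonormal basis $(b_k)$, then $\sum_kb_k^2\le D$ almost everywhere, and the dimension is at most $D$.

\subsection{Weakly dependent covariates}
Let $X_{-j}$ be the vector $X$ without its $j$th entry, and let $E_j=\E[\,\cdot\,|X_{-j}]$.

\begin{assumption}\label{A3}
\emph{(i)} The product of the laws of $X_j$ and $X_{-j}$ has a density $w_j\le\kappa$ with respect to $P$.

\emph{(ii)} There are linear maps $u_1,\dots,u_q$ such that for all bounded $g\in H$,
\[
g=\sum_{j=1}^qu_jg,\qquad E_j(u_jg)=0,\qquad\sum_{j=1}^q\|u_jg\|_r^2\le\kappa|g|_r^2\quad(r=2,4,\infty).
\]
\end{assumption}

Part (ii) asks for a stable decomposition, as in \cite[Assumption 9]{W}, but along the null spaces of the $E_j$. For independent covariates, take $w_j=1$ and $u_jg=g_j$. Dependent examples are given in Section \ref{sec:dep}.

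\section{Main results}\label{sec:main}
\subsection{A first bound}
The first result uses no information on the dependence of the covariates beyond the angle condition.

\begin{thm}\label{thm1}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, with $r=2$. Then
\[
\Delta_n\le C\sqrt{\frac{qK\cdot s\,(K+\log(eq/s))}{n}}.
\]
In particular, $\Delta_n\le CqK/\sqrt n$ if $s=q$.
\end{thm}

\subsection{A refined bound}
Theorem \ref{thm1} is void for $q\ge n$. Under weak dependence, the number of covariates enters only through its logarithm.

\begin{thm}\label{thm2}
Suppose that Assumptions \ref{A1}--\ref{A3} hold, with $r=4$ in Assumption \ref{A2}. Then
\[
\Delta_n\le C\,\frac{s\,(K+\sqrt K\log(eq))}{\sqrt n}.
\]
\end{thm}

\subsection{Lower bounds}
The next result matches the term $sK/\sqrt n$. It applies to each individual design distribution.

\begin{thm}\label{thm3}
Let $W\subseteq L^2(P)$ be a space of dimension $2\le D\le n$ on which $\|g\|^2_\infty\le\varphi^2D\|g\|^2$. Let $\vartheta$ be a standard Gaussian vector in $(W,\|\cdot\|)$. Then
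\[
\Delta_n\ge c\min(1,D/\sqrt n)-\PP(n^{-1/2}\vartheta\notin\F),
\]
where $c>0$ depends only on $\varphi$.
\end{thm}

The logarithmic term cannot be removed either.

\begin{thm}\label{thm4}
Let the $X_j$ be independent, real-valued and centered, with variance one and $|X_j|\le\kappa$. Suppose that $\F_j$ contains the functions $\theta x_j$ with $|\theta|\le1/\kappa$. If $q\ge n^3$, $s\to\infty$, and $\Delta_n\to0$, then $s\log q=o(\sqrt n)$.
\end{thm}

\section{Applications}\label{sec:app}
\subsection{The additive model with smooth components}\label{sec:smooth}
Let each $X_j$ take values in $[0,1]$ and have a Lebesgue density between $1/\kappa$ and $\kappa$. Fix $L>0$ and $2\le r\le\infty$. Let $\omega_k(g,t)_r$ be the $L^r$-modulus of smoothness of order $k=\lfloor\beta\rfloor+1$, and set
\[
\F_j=\{g\in H_j:\ \|g\|_{L^r[0,1]}\le L,\ \ \omega_k(g,t)_r\le Lt^\beta\text{ for all }t>0\}.
\]
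These are Nikol'skii balls. The case $r=\infty$ is that of H\"older--Zygmund smoothness. Put $\rho_n=n^{-(2\beta-1)/(4\beta+2)}$.

\begin{corollary}\label{cor1}
Suppose that Assumption \ref{A1} holds. The following statements are true for large $n$, with constants depending only on $\kappa,\beta,L,r$.
\begin{enumerate}
\item[(i)] If $s=q$ and $2\le r<\infty$, then $\Delta_n\asymp\min(1,q\rho_n)$.
\item[(ii)] If Assumption \ref{A3} holds, $\log q\le n^{1/(4\beta+2)}$, and $4\le r<\infty$, then $\Delta_n\asymp\min(1,s\rho_n)$.
\item[(iii)] For $r=\infty$, both upper bounds remain true. Both lower bounds hold with $\rho_n$ replaced by $\rho_n(\log n)^{-1/(2\beta+1)}$.
\end{enumerate}
\end{corollary}

The proof is in Appendix \ref{app:cor}. For $\beta=2$, for example, the critical number of active components is $n^{3/10}$.

\subsection{The sparse linear model}
Consider \eqref{eq:lin} with $|\theta_j|\le L$, and with centered covariates of variance one such that $|X_j|\le\kappa$. If $\Gamma$ is their covariance matrix, then $\mathcal W_n$ amounts to one observation from $N(\theta,\Gamma^{-1}/n)$.

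\begin{corollary}\label{cor2}
Under Assumptions \ref{A1} and \ref{A3}, for $s\ge2$ and large $n$,
\[
c\min(1,s/\sqrt n)\le\Delta_n\le Cs\log(eq)/\sqrt n,
\]
with constants depending only on $\kappa$ and $L$. If the covariates are independent, $q\ge n^3$, and $s\to\infty$, then \eqref{eq:lin} is asymptotically equivalent to the model $N(\theta,I/n)$ if and only if $s\log q=o(\sqrt n)$.
\end{corollary}

\begin{proof}
After enlarging $\kappa$, Assumption \ref{A2} holds with $K=1$ and $U_{jl}=\R x_j$. Apply Theorems \ref{thm2} and \ref{thm4}, and apply Theorem \ref{thm3} to the span of $\min(s,\lceil\sqrt n\rceil)$ covariates. In the latter case the coefficients of $n^{-1/2}\vartheta$ have variance at most $\kappa/n$, so the subtracted probability is exponentially small in $n$.
\end{proof}

\subsection{Dependent designs}\label{sec:dep}
Our assumptions cover graphical models under Dobrushin's condition, with constants that do not depend on $q$.

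\begin{lemma}\label{lem:gibbs}
Let $P$ have a density proportional to $\exp(\sum_{j<k}v_{jk}(x_j,x_k))$ with respect to a product probability measure. Suppose that $|v_{jk}|\le a_{jk}=a_{kj}$, where $a_{jj}=0$ and $\max_j\sum_ka_{jk}\le\rho<1$. Then Assumptions \ref{A1} and \ref{A3} hold with a constant $\kappa$ that depends only on $\rho$.
\end{lemma}

In contrast, no condition on the angles between the $H_j$ can replace Assumption \ref{A3}.

\begin{proposition}\label{prop:cex}
There are pairwise independent uniform covariates with the following property. If $s=1$ and $q/(n\log n)\to\infty$, then $\liminf\Delta_n\ge1/3$ for each of the classes in Section \ref{sec:smooth}.
\end{proposition}

These two results are proved in Appendices \ref{app:gibbs} and \ref{app:cex}.

\begin{remark}\label{rem:gap}
A logarithmic gap remains in Corollary \ref{cor1} for $r=\infty$. One also remains in Corollary \ref{cor2} outside the regime of its last sentence. We do not determine the order of $\Delta_n$ in the additive model when $\log q$ is much larger than $n^{1/(4\beta+2)}$.
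\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}
\subsection{Localization}\label{sec:loc}
Since $\Delta_n\le1$, we may assume in Theorems \ref{thm1} and \ref{thm2} that the claimed bound, without the factor $C$, is below a small constant.

In both experiments, a known function can be subtracted from the data and added back. Write $n=n_1+n_2$ with $n_1=\lfloor n/2\rfloor$. Then $\mathcal R_n=\mathcal R_{n_1}\otimes\mathcal R_{n_2}$, and $\mathcal W_n$ is equivalent to $\mathcal W_{n_1}\otimes\mathcal W_{n_2}$ by sufficiency. To pass in either direction between $\mathcal R_{n_1}\otimes\mathcal R_{n_2}$ and $\mathcal R_{n_1}\otimes\mathcal W_{n_2}$, we compute an estimator $\hat f$ from the first factor. We subtract it from the second factor, apply a kernel, and add it back. To pass between $\mathcal R_{n_1}\otimes\mathcal W_{n_2}$ and $\mathcal W_{n_1}\otimes\mathcal W_{n_2}$, we exchange the roles of the factors. If the kernels have error $e$, this gives
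\begin{equation}\label{eq:loc}
\Delta_n\le2\max\sup_{f\in\F}\E\,e(f-\hat f),
\end{equation}
where the maximum is over the two steps. All subsamples below have size comparable to $n$, and we keep writing $n$ for their size.

Let $\Pi_l$ act on $H$ by $(\Pi_lg)_j=\Pi_{jl}g_j$, and put
\[
\Pi_{-1}=0,\qquad Q_l=\Pi_l-\Pi_{l-1},\qquad R_l=I-\Pi_{l-1},\qquad V_l=\Pi_lH .
\]
Fix $J$ so large that $\|(I-\Pi_J)(f-f')\|\le1/n$ for all $f,f'\in\F$, and let $V=V_J$. Replacing $f-f'$ by $h=\Pi_J(f-f')$ changes the law in either experiment by at most $n^{-1/2}$ in total variation. Hence it suffices to construct kernels for parameters in $V$. By Assumption \ref{A2},
\begin{equation}\label{eq:tails}
|h|_r\le|f-f'|_r+C\sqrt{sK/n},\qquad|R_lh|_r\le C2^{-\beta l}\sqrt{sK/n}\quad(l\ge1).
\end{equation}
Moreover, every $g\in H$ with at most $2s$ nonzero components satisfies
\begin{equation}\label{eq:sup}
\sum_{j,l}\|(Q_lg)_j\|_\infty\le C\sqrt{sK}\sum_l2^{l/2}|Q_lg|.
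\end{equation}

\subsection{A preliminary estimator}
Let $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ be the empirical norm and inner product.

\begin{lemma}\label{lem:pilot}
Let Assumptions \ref{A1} and \ref{A2} hold with $r=2$, and put $\eta^2=s(K+\log(eq/s))/n$. If $sK\eta^2$ is below a small constant, then in both experiments there is an estimator $\hat f$, with finitely many values in $\F$, such that $\sup_{f\in\F}\E|\hat f-f|^2\le C\eta^2$.
\end{lemma}

\begin{proof}
For $T\subseteq\{1,\dots,q\}$ let $V(T)=\sum_{j\in T}U_{j0}$. In $\mathcal R_n$, let $\hat g$ be a least squares estimator over the union of the $V(T)$ with $|T|=s$. Comparison with $\Pi_0f$ gives
\[
\|\hat g-\Pi_0f\|_n\le2\|f-\Pi_0f\|_n+2\max_{|T|=|T'|=s}\|\hat\Pi_{T\cup T'}\boldsymbol\epsilon\|_n,
\]
where $\hat\Pi_T$ is the empirical projection onto $V(T)$. There are at most $(eq/s)^{2s}$ projections, each of rank at most $CsK$. Chi-square tail bounds therefore yield $\E\|\hat g-\Pi_0f\|_n^2\le C\eta^2$.

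On $V(T\cup T')$, Assumptions \ref{A1} and \ref{A2} give $\|g\|_\infty^2\le CsK\|g\|^2$, as in \cite[Remark 1]{W}. The matrix Chernoff inequality \cite[Theorem 1.1]{T} states that on a space with $\|g\|_\infty^2\le D\|g\|^2$, the bound $\|g\|_n^2\ge\|g\|^2/2$ holds for all $g$ outside an event of probability $De^{-n/(8D)}$. Thus it holds on all $V(T\cup T')$ outside an event of probability
\[
CsK\exp\big(2s\log(eq/s)-cn/(sK)\big)\le Ce^{-c\sqrt n}.
\]
Here we used that $sK\eta^2$ is small.

The set $\F$ is totally bounded for $|\cdot|$. Let $\hat f$ be a point closest to $\hat g$ in a finite $\eta$-net of $\F$. Then $|\hat f-f|\le2|\hat g-f|+\eta$, and $|\hat f-f|^2\le Cs$ always. The claim follows. In $\mathcal W_n$, the same argument applies with $\|\cdot\|$ in place of $\|\cdot\|_n$.
\end{proof}

\subsection{The finite sample geometry}
In this subsection, $V$ carries the inner product of $L^2(P)$. Define the sampling map $S:V\to\R^n$ and the symmetric operator $A$ on $V$ by
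\[
Sg=n^{-1/2}(g(X^i))_{i\le n},\qquad\langle g,Ag'\rangle=\langle g,g'\rangle_n-\langle g,g'\rangle .
\]
The next lemma does not require $A$ to be small or $S$ to be injective.

\begin{lemma}\label{lem:dil}
If $A=B+B^*$, then there is an orthogonal map $O$ of $\R^n\oplus V$ such that
\[
\|O(Sh,0)-(0,h)\|\le2\|Bh\|\qquad\text{for all }h\in V.
\]
\end{lemma}

\begin{proof}
We have
\[
\|h+Bh\|^2=\|h\|^2+\langle h,Ah\rangle+\|Bh\|^2=\|h\|_n^2+\|Bh\|^2.
\]
Hence $(Sh,Bh)\mapsto(0,h+Bh)$ is a well-defined isometry between two subspaces. Extend it to an orthogonal map $O$. Then $O(Sh,0)-(0,h)=(0,Bh)-O(0,Bh)$.
\end{proof}

Let $P_l$ be the $L^2(P)$-orthogonal projection onto $V_l$, with $P_{-1}=0$. We choose the block triangular operator
\[
B=\sum_{l=0}^J(P_l-P_{l-1})\,A\,\big(I-\tfrac12(P_l+P_{l-1})\big),
\]
which satisfies $B+B^*=A$. On $V_l$ we have $\|g\|^2_\infty\le CqK2^l\|g\|^2$. If $(b_k)$ is an orthonormal basis of $V_l\ominus V_{l-1}$, then, as in the proof of \cite[Proposition 3]{W},
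\[
n\E\|(P_l-P_{l-1})Ag\|^2=\sum_k\Var(b_k(X)g(X))\le CqK2^l\|g\|^2
\]
for all $g\in V$. Since $\|(I-\frac12(P_l+P_{l-1}))h\|\le\|h-P_{l-1}h\|\le C|R_lh|$, we obtain
\begin{equation}\label{eq:B}
n\E\|Bh\|^2\le CqK\sum_{l=0}^J2^l|R_lh|^2.
\end{equation}

\subsection{End of the proof of Theorem \ref{thm1}}
By Gram--Schmidt orthogonalization, $O$ can be chosen as a measurable function of the design. Let $h\in V$ be the regression function. Append an independent standard Gaussian vector in $V$ to $(Y^i)_{i\le n}$, and apply $O$. Given the design, the result has the law $N(\sqrt nO(Sh,0),I)$. By Lemma \ref{lem:dil}, this is within $\sqrt n\|Bh\|$ of $N((0,\sqrt nh),I)$ in total variation. The second coordinate of the latter has the law of a sufficient statistic in $\mathcal W_n$.

Conversely, given this statistic, we simulate a design, append a standard Gaussian vector in $\R^n$, and apply $O^{-1}$. Both kernels have error at most $\sqrt n\,\E\|Bh\|$. By \eqref{eq:tails}, \eqref{eq:B}, and $\beta>1/2$,
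\[
e(f-f')\le C\sqrt{qK}\big(|f-f'|+\sqrt{sK/n}\big).
\]
The theorem follows from \eqref{eq:loc} and Lemma \ref{lem:pilot}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}
The assumptions of Theorem \ref{thm2} and the conventions of Section \ref{sec:loc} are in force. We first record that
\begin{equation}\label{eq:L4}
\|g\|_4\le C|g|_4\qquad(g\in V).
\end{equation}
Indeed, $g-g_j$ does not depend on $x_j$, so that
\[
\E g^4=\sum_j\E\big[u_jg\,(g^3-(g-g_j)^3)\big]\le C\,\E\sum_j|u_jg|\,|g_j|\,(g^2+g_j^2).
\]
By the Cauchy--Schwarz, H\"older, and Minkowski inequalities, the right side is at most $C|g|_4^2(\|g\|_4^2+|g|_4^2)$. This gives \eqref{eq:L4}.

\subsection{The preliminary estimator revisited}
\begin{lemma}\label{lem:pilot4}
In both experiments there is an estimator $\hat f$, with finitely many values in $\F$, such that
\[
\sup_{f\in\F}\E|\hat f-f|_4^2\le Cs(K+\sqrt K\log(eq))/n.
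\]
\end{lemma}

\begin{proof}
Let $k_j$ be the kernel of $\Pi_{j0}$, and put $\chi_{jx}=k_j(x,X_j)w_j(X)$. This is the weighting used in marginal integration \cite{KLH}. It satisfies $\langle\chi_{jx},g\rangle=\Pi_{j0}g_j(x)$ for all $g\in H$.

In $\mathcal R_n$, compute the estimator of Lemma \ref{lem:pilot} from half of the data and call it $f^1$. Put $\sigma=1+\|f-f^1\|_\infty$. By \eqref{eq:sup} and Assumption \ref{A2}, $\E\sigma^2\le C(1+sK\eta^2)\le C$. From the other half compute
\[
\tilde f_j(x)=\Pi_{j0}f^1_j(x)+\frac1n\sum_i\chi_{jx}(X^i)(Y^i-f^1(X^i)).
\]
Given $f^1$, the function $\zeta_j=\tilde f_j-\Pi_{j0}f_j$ is an average of independent, identically distributed, centered elements $\xi_i$ of $(U_{j0},\|\cdot\|_4)$. The moment form of Talagrand's inequality \cite[Proposition 3.1]{GLZ} states that, for $p\ge2$,
\[
(\E\|\zeta_j\|_4^p)^{1/p}\le C\Big(\E\|\zeta_j\|_4+v\sqrt{\frac pn}+\frac pn\big(\E\max_i\|\xi_i\|_4^p\big)^{1/p}\Big),
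\]
where $v^2$ is the largest variance of a linear functional of norm one applied to $\xi_1$.

We bound the three terms. Since $\|\chi_{jx}\|^2\le CK$, $|\chi_{jx}|\le CK$, and $K\le n$, we have $\E\zeta_j(x)^4\le C\sigma^4K^2/n^2$. Since $\|g\|_4\le CK^{1/4}\|g\|$ on $U_{j0}$, duality gives $v\le C\sigma K^{1/4}$. Finally, $\|k_j(\cdot,x')\|_4\le CK^{3/4}$, so the third term is at most $C\sigma pK^{3/4}\sqrt{p+\log n}/n$.

Take $p=2\log(eq)$. Since $K\le\sqrt n$ and $p\sqrt K\le2\sqrt n$, we have $pK(p+\log n)\le Cn$. Thus the bound for the third term is dominated by that for the second. As $q^{2/p}\le e$, we conclude that
\[
\E\max_j\|\zeta_j\|_4^2\le C(K+\sqrt K\log(eq))/n .
\]
In $\mathcal W_n$, the same bound holds for $\tilde f_j(x)=\mathbb Y(\chi_{jx})$, by Gaussian concentration.

Let $\hat f$ minimize $\max_j\|\tilde f_j-f'_j\|_4$ over $f'$ in a finite $n^{-1/2}$-net of $(\F,|\cdot|_4)$. Then $\max_j\|\hat f_j-f_j\|_4\le2\max_j\|\zeta_j\|_4+C\sqrt{K/n}$. Since $\hat f-f$ has at most $2s$ nonzero components, the claim follows.
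\end{proof}

\subsection{A coupling of the likelihood ratios}
From now on, $V$ carries the inner product $(g,g')=\sum_j\langle g_j,g_j'\rangle$, for which the $Q_l$ are orthogonal projections. Fix $\alpha=(\beta+1/2)/2$, so that $1/2<\alpha<\beta$, and put
\[
a(g)=\sqrt K\sum_{l=0}^J2^{\alpha l}|R_lg|,\qquad b(g)=\sum_{l=0}^J|R_lg|_4 .
\]

\begin{proposition}\label{prop:local}
There is a pair of kernels between $\mathcal R_n$ and $\mathcal W_n$ whose error at every $h\in V$ with at most $2s$ nonzero components is bounded by
\[
C\big(\sqrt s\,a(h)+\sqrt n\,b(h)^2+n^{-1/2}\big).
\]
\end{proposition}

The proof occupies the rest of this subsection and the next two. We may assume that $\sqrt s\,a(h)$ is below a small constant. Then $h$ ranges over a compact set, and by \eqref{eq:sup},
\begin{equation}\label{eq:small}
\sum_{j,l}\|(Q_lh)_j\|_\infty\le1 .
\end{equation}

We use the following principle. Let two experiments have likelihood ratios $L_h$ and $L'_h$ with respect to their laws at $h=0$, and let $(Z,Z')$ be a coupling of these two laws. Then the conditional laws of $Z'$ given $Z$, and of $Z$ given $Z'$, are kernels with error at most $\E|L_h(Z)-L'_h(Z')|$. Indeed, the first kernel produces the measure $\mathcal A\mapsto\E[L_h(Z)1_{\mathcal A}(Z')]$, and likewise for the second.

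Define $\Phi_j(x),\Psi_j(x)\in V$ and the symmetric operator $\Gamma$ by
\[
(\Phi_j(x),g)=g_j(x_j),\qquad(\Psi_j(x),g)=u_jg(x),\qquad(g,\Gamma g)=\|g\|^2,
\]
and let $\Phi=\sum_j\Phi_j=\sum_j\Psi_j$. For real $m\ge0$ and a constant $C_0$, put
\[
\Sigma_0=C_0K\sum_{l=0}^J2^{2\alpha l}Q_l,\qquad\Sigma_m=\Sigma_0+m\Gamma .
\]
For $0\le t<J+1$ we always write $l=\lfloor t\rfloor$, and we set
\[
T_t=\Pi_{l-1}+(t-l)Q_l,\qquad z_{jt}(x)=\Sigma_m^{-1/2}T_t\Phi_j(x).
\]
We have $|\Pi_l\Phi_j|^2\le\kappa K2^l$, $\Sigma_m\ge\Sigma_0$, and $\Sigma_m\ge(m/\kappa)I$. Since $2\alpha>1$, we can fix $C_0$ such that
\begin{equation}\label{eq:z}
|z_{jt}|^2\le\min\Big(\frac1{16},\frac{CK2^l}m\Big),\qquad\sum_j\int(z_{jt},v)^2dP\le\frac\kappa m|v|^2\quad(v\in V).
\end{equation}
The second bound holds because its left side equals $|T_t\Sigma_m^{-1/2}v|^2$.

Under $\PP$, let $(X^i,y_i)_{i\le n}$ be the regression data for $h=0$, and let $G$ be an independent standard Gaussian vector in $V$. We interpolate between the two experiments by
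\[
Z_m=\frac{\sum_iy_i\Phi(X^i)+\Sigma_m^{1/2}G}{\sqrt{n+m}},\qquad L_m(z)=\exp\big(\sqrt n(h,z)-\Lambda_m\big),
\]
where $\Lambda_m$ is determined by $\E L_m(Z_m)=1$. Put
\[
g=\sqrt{\frac n{n+m}}\,h,\qquad\psi=\log\int e^{g^2/2}dP,\qquad M(z,G)=e^{(z,G)-|z|^2/2},
\]
and let $\PP_g$ have the density $L_m(Z_m)$ with respect to $\PP$. Then
\begin{equation}\label{eq:tilt}
L_m(Z_m)=M(\Sigma_m^{1/2}g,G)\prod_ie^{y_ig(X^i)-\psi},
\end{equation}
and $0\le\psi\le\|g\|^2\le1$ by \eqref{eq:small}.

We first treat the two ends. At $m=0$, the product in \eqref{eq:tilt} is the likelihood ratio of the regression model in which the design law is $e^{h^2/2-\psi}P$ instead of $P$. The Hellinger distance between these design laws is at most $C\|h\|_4^2$. Moreover, $\E|M(z,G)-1|\le|z|$ and $|\Sigma_0^{1/2}h|\le Ca(h)$. With \eqref{eq:L4}, this gives
\begin{equation}\label{eq:start}
\E\Big|L_0(Z_0)-\prod_ie^{y_ih(X^i)-h(X^i)^2/2}\Big|\le C\big(a(h)+\sqrt n\,b(h)^2\big).
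\end{equation}
As $m\to\infty$, $L_m(Z_m)$ converges almost surely to
\[
L_\infty=\exp\big(\sqrt n(h,\Gamma^{1/2}G)-n\|h\|^2/2\big),
\]
which is a version of the likelihood ratio process of $\mathcal W_n$. The convergence also holds along convergent sequences of parameters $h$. By Scheff\'e's lemma and compactness, we can fix $m_1$ such that, for all $h$ under consideration,
\begin{equation}\label{eq:end}
\E|L_{m_1}(Z_{m_1})-L_\infty|\le n^{-1/2}.
\end{equation}

It remains to find a good coupling of the laws of $Z_0$ and $Z_{m_1}$. Define operators on $V$ by
\[
A_{jl}(x)v=(\Psi_j(x),R_lv)\,Q_l\Phi_j(x)+(\Phi_j(x),Q_lv)\,\Pi_{l-1}\Psi_j(x).
\]
They replace the triangular operator of Section \ref{sec:p1}. Note that $A_{jl}v$ depends only on $R_lv$, whereas
\begin{equation}\label{eq:trace}
\tr(A_{jl}\Theta)=(\Psi_j,\Theta Q_l\Phi_j)\qquad\text{for all symmetric }\Theta.
\end{equation}
Let $\bar A=\sum_{j,l}\int A_{jl}\,dP$. Since $E_j\Psi_j=0$, we have $\int(\Psi_j,\Theta\Phi_k)dP=0$ for $k\ne j$. Hence $\tr(\bar A\Theta)=\tr(\Gamma\Theta)$ for symmetric $\Theta$. Finally, put
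\begin{gather*}
B_i=y_i^2\sum_j\int_0^{J+1}A_{jl}(X^i)\,M(-y_iz_{jt}(X^i),G)\,dt,\\
N=\Sigma_0+\sum_iB_i-n\bar A .
\end{gather*}
For a $V$-valued function $w$ of $G$, let $\delta(w)=(w,G)-\operatorname{div}w$ be its Gaussian divergence. Define the random vector $U$, which does not depend on $h$, by
\[
(U,v)=\delta(\Sigma_m^{-1/2}Nv)\qquad(v\in V).
\]

\begin{lemma}\label{lem:flow}
There is a coupling $(\zeta_0,\zeta_{m_1})$ of the laws of $Z_0$ and $Z_{m_1}$, not depending on $h$, such that
\[
\E|L_{m_1}(\zeta_{m_1})-L_0(\zeta_0)|\le\int_0^\infty\frac{\sd_g[(U,g)]}{2(n+m)}\,dm,
\]
where $\sd_g$ denotes the standard deviation under $\PP_g$.
\end{lemma}

\begin{proof}
Let $F$ be smooth, with $F$ and its derivatives of at most exponential growth. Then
\[
\frac d{dm}\E F(Z_m)=\frac1{2(n+m)}\E\big[\tr(\Gamma\nabla^2F(Z_m))-(Z_m,\nabla F(Z_m))\big].
\]
Write $\lambda=(n+m)^{-1/2}$. Gaussian integration by parts gives
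\[
\E(\Sigma_m^{1/2}G,\nabla F(Z_m))=\lambda\E\tr(\Sigma_m\nabla^2F(Z_m)).
\]
The vector $Z_m-\lambda y_i\Phi_j(X^i)$ does not depend on $X^i_j$, and $E_j\Psi_j=0$. Omitting the argument $X^i$, we get
\begin{align*}
\E\,y_i(\Psi_j,\nabla F(Z_m))&=\E\,y_i\big(\Psi_j,\nabla F(Z_m)-\nabla F(Z_m-\lambda y_i\Phi_j)\big)\\
&=\lambda\int_0^{J+1}\E\,y_i^2\big(\Psi_j,\nabla^2F(Z_m-\lambda y_iT_t\Phi_j)\,Q_l\Phi_j\big)\,dt .
\end{align*}
The shift in the last line is a translation of $G$ by $-y_iz_{jt}$, so it can be replaced by the factor $M(-y_iz_{jt},G)$. Summing over $j$ and using \eqref{eq:trace}, we find
\[
\E\,y_i(\Phi(X^i),\nabla F(Z_m))=\lambda\E\tr(B_i\nabla^2F(Z_m)).
\]
We combine these identities and integrate by parts once more:
\begin{equation}\label{eq:cont}
\frac d{dm}\E F(Z_m)=-\frac{\lambda^4}2\E\tr(N\nabla^2F(Z_m))=-\frac{\lambda^3}2\E(U,\nabla F(Z_m)).
\end{equation}

Thus the laws of $Z_m$ solve the continuity equation with velocity $v_m(z)=-\frac12\lambda^3\E[U|Z_m=z]$. They are weakly continuous in $m$, and $\E|U|^2$ is bounded on $[0,m_1]$ because $|z_{jt}|^2\le1/16$. Under these conditions, the superposition principle \cite[Theorem 8.2.1]{AGS} provides a random absolutely continuous path $(\zeta_m)$ such that $\zeta_m$ has the law of $Z_m$ and $\dot\zeta_m=v_m(\zeta_m)$ almost everywhere. Along this path,
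\[
\frac d{dm}L_m(\zeta_m)=L_m(\zeta_m)\big(\sqrt n(h,v_m(\zeta_m))-\dot\Lambda_m\big).
\]
Taking $F=e^{\sqrt n(h,\cdot)}$ in \eqref{eq:cont} shows that $\dot\Lambda_m=\E_g\sqrt n(h,v_m(Z_m))$. The density of $\PP_g$ is a function of $Z_m$, so conditional expectations given $Z_m$ agree under $\PP$ and $\PP_g$. Hence
\[
\sqrt n(h,v_m(Z_m))=-\frac{\E_g[(U,g)\,|\,Z_m]}{2(n+m)} .
\]
Integrate over $m$ and apply Jensen's inequality.
\end{proof}

\subsection{Analysis of the variance}
\begin{lemma}\label{lem:var}
For $m>0$, the quantity $\sd_g[(U,g)]$ is at most
\[
C\Big(1+\sqrt{\frac nm}\Big)\big(a(g)+\sqrt n\,b(g)^2\big)+\frac{Cn}{\sqrt m}\sum_{l=0}^J|R_lg|\min\Big(1,\frac{K2^l}m\Big).
\]
\end{lemma}

\begin{proof}
Write $a=a(g)$ and $b=b(g)$. Define nonnegative functions of $x$ by
\[
\gamma_{jl}^2=(u_jR_lg)^2+(Q_lg)_j^2,\qquad\gamma_l^2=\sum_j\gamma_{jl}^2 .
\]
By Assumption \ref{A3}, $\|\gamma_l\|\le C|R_lg|$ and $\sum_l\|\gamma_l\|_4\le Cb$. Since $(g,A_{jl}g)=u_jg\cdot(Q_lg)_j$, we also have
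\begin{equation}\label{eq:quad}
\sum_l\Big\|\sum_j|(g,A_{jl}g)|\Big\|\le\sum_l\|\gamma_0\gamma_l\|\le Cb^2 .
\end{equation}

The next two inequalities are the reason why $q$ disappears. For functions $\xi_j(x)$ with values in a Hilbert space,
\begin{align}
\Big|\sum_jA_{jl}(x)g\otimes\xi_j(x)\Big|^2&\le CK2^l\sum_j\gamma_{jl}(x)^2|\xi_j(x)|^2,\label{eq:P}\\
\Big|\sum_j\int A_{jl}g\otimes\xi_j\,dP\Big|^2&\le C\sum_j\int\gamma_{jl}^2|\xi_j|^2dP.\label{eq:I}
\end{align}
By expansion in an orthonormal basis, it suffices to prove them for real $\xi_j$. For $|v|=1$, we have $|(A_{jl}g,v)|\le\gamma_{jl}e_j$, where $e_j^2=(Q_lv)_j^2+(u_j\Pi_{l-1}v)^2$. Assumptions \ref{A2} and \ref{A3} give $\sum_j\|e_j\|_\infty^2\le CK2^l$ and $\sum_j\|e_j\|^2\le C$. Both claims now follow from the Cauchy--Schwarz inequality.

By \eqref{eq:tilt}, the pairs $(X^i,y_i)$ are independent and identically distributed under $\PP_g$. Their density with respect to $P\otimes N(0,1)$ is $e^{yg(x)-\psi}\le e^{|y|}$. The vector $\tilde G=G-\Sigma_m^{1/2}g$ is standard Gaussian and independent of them. If $\tilde\delta$ is the divergence with respect to $\tilde G$, then
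\begin{equation}\label{eq:split}
(U,g)=\tilde\delta(\Sigma_m^{-1/2}Ng)+(g,Ng).
\end{equation}
For functions $w$ of $\tilde G$, consider the Hilbert norm $\|w\|_*^2=\E(|w|^2+\|\nabla w\|_{HS}^2)$, where the expectation is over $\tilde G$ only. Integration by parts gives $\E\tilde\delta(w)^2\le\|w\|_*^2$. A direct computation shows that $\|M(z,\tilde G)\|_*^2=(1+|z|^2)e^{|z|^2}$, and that subtracting $1+(z,\tilde G)$ lowers this by $1+2|z|^2$. Thus
\begin{equation}\label{eq:M}
\|M(z,\tilde G)\|_*\le e^{|z|^2},\qquad\|M(z,\tilde G)-1-(z,\tilde G)\|_*\le C|z|^2e^{|z|^2}.
\end{equation}
In particular, by \eqref{eq:small} and \eqref{eq:z},
\begin{equation}\label{eq:M2}
\|M(-yz_{jt},G)\|_*=e^{-y(T_tg)_j}\|M(-yz_{jt},\tilde G)\|_*\le e^{|y|+y^2/16}.
\end{equation}
All Gaussian integrals over $y$ below are therefore bounded by constants. Let $\bar B=\E_g[B_1|\tilde G]$. We insert the three parts of
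\[
N=\Sigma_0+\sum_i(B_i-\bar B)+n(\bar B-\bar A)
\]
into \eqref{eq:split} and bound their standard deviations separately.

\emph{The first part} contributes $|\Sigma_m^{-1/2}\Sigma_0g|\le|\Sigma_0^{1/2}g|\le Ca$.

\emph{The second part} is a sum of independent centered random functions of $\tilde G$. By \eqref{eq:P}, \eqref{eq:M2}, and Minkowski's inequality,
\[
(\E_g\|B_1g\|_*^2)^{1/2}\le C\sum_l\sqrt{K2^l}\,\|\gamma_l\|\le Ca.
\]
By \eqref{eq:quad} and \eqref{eq:M2}, $(\E_g(g,B_1g)^2)^{1/2}\le Cb^2$. Since $\Sigma_m^{-1/2}$ has norm at most $\sqrt{\kappa/m}$, this part contributes at most $C\sqrt{n/m}\,a+C\sqrt n\,b^2$.

\emph{For the third part}, put $r_{jt}(x)=g(x)-(T_tg)_j(x_j)$, and let $\E_y$ denote integration over $y\sim N(0,1)$. Then
\begin{gather*}
(\bar B-\bar A)g=\int_0^{J+1}\sum_j\int A_{jl}g\;\xi_{jt}\,dP\,dt,\\
\xi_{jt}=\E_y\big[y^2e^{yr_{jt}-\psi}M(-yz_{jt},\tilde G)\big]-1 .
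\end{gather*}
We have $|r_{jt}|\le1$. Using $\E_yy^2=1$, $\E_yy^3=0$, and \eqref{eq:M}, we get
\[
\|\xi_{jt}\|_*\le C\big(|r_{jt}|+\psi+|z_{jt}|^2\big).
\]
Moreover, $|r_{jt}(x)|+\psi\le|g(x)|+\sum_k\gamma_k(x)+\|g\|$. The right side does not depend on $j$ or $t$, and its $L^4$-norm is at most $Cb$, by \eqref{eq:L4}. Hence \eqref{eq:I} and \eqref{eq:z} give
\[
\|(\bar B-\bar A)g\|_*\le Cb^2+C\sum_l|R_lg|\min(1,K2^l/m).
\]
Multiplication by $n\sqrt{\kappa/m}$ bounds the contribution to the first term of \eqref{eq:split}.

It remains to consider $n(g,\bar Bg)$. The gradient of $(g,\bar Bg)$ with respect to $\tilde G$ is
\[
-\int_0^{J+1}\sum_j\int(g,A_{jl}g)\,\E_y\big[y^3e^{yr_{jt}-\psi}M(-yz_{jt},\tilde G)\big]\,z_{jt}\,dP\,dt .
\]
By duality, \eqref{eq:z} implies $|\sum_j\int\xi_jz_{jt}\,dP|^2\le(\kappa/m)\sum_j\|\xi_j\|^2$ for real functions $\xi_j$. Together with \eqref{eq:quad} and \eqref{eq:M}, this shows that the gradient has $L^2$-norm at most $Cb^2/\sqrt m$. The Gaussian Poincar\'e inequality gives $\sd_g[n(g,\bar Bg)]\le Cnb^2/\sqrt m$. Adding all contributions proves the lemma.
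\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}
Recall that $g=\sqrt{n/(n+m)}\,h$, and note that
\[
\int_0^\infty\Big(1+\sqrt{\frac nm}\Big)\frac{\sqrt n\,dm}{(n+m)^{3/2}}=4,\qquad\int_0^\infty\min\Big(1,\frac{K2^l}m\Big)\frac{dm}{\sqrt m}=4\sqrt{K2^l}.
\]
Lemmas \ref{lem:flow} and \ref{lem:var} therefore give
\[
\E|L_{m_1}(\zeta_{m_1})-L_0(\zeta_0)|\le C\big(a(h)+\sqrt n\,b(h)^2\big).
\]
We compose the kernels of this coupling with those of \eqref{eq:start} and \eqref{eq:end}. This proves Proposition \ref{prop:local}.

Now let $f,f'\in\F$, $h=\Pi_J(f-f')$, and $d=|f-f'|_4+\sqrt{sK/n}$. By \eqref{eq:tails} and $\alpha<\beta$, we have $a(h)\le C\sqrt Kd$ and $b(h)\le Cd$. Since $\sqrt{sK}\le\sqrt n\,d$, it follows that $e(f-f')\le C\sqrt n\,d^2$. The theorem follows from \eqref{eq:loc} and Lemma \ref{lem:pilot4}.\qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec:p3}
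As in \cite{BZ}, we exhibit decision problems with different Bayes risks. In this section, $|\cdot|$ denotes the Euclidean norm.

\subsection{Proof of Theorem \ref{thm3}}
The idea is that the observed design reveals directions in which the data are more accurate than average.

Identify $W$ with $\R^D$ through an orthonormal basis $b=(b_1,\dots,b_D)^T$, so that $|b(x)|^2\le\varphi^2D$. Let $a_i=b(X^i)b(X^i)^T-I$ and $A=n^{-1}\sum_ia_i$. Then $\E\tr A=0$ and
\[
\E\tr A^2=\frac{\E|b(X)|^4-D}n\ge\frac{D^2}{2n}.
\]
We have $\|a_1\|_{\rm op}\le\varphi^2D$, $\E a_1^2\le\varphi^2D\,I$, and $\tr(a_1a_2a_1a_2)\le\tr(a_1^2a_2^2)$. As $D\le n$,
\[
\E\tr A^4\le n^{-3}\E\tr a_1^4+3n^{-2}\tr\big((\E a_1^2)^2\big)\le CD^3/n^2 .
\]
Thus a uniformly chosen eigenvalue $\xi$ of $\sqrt{n/D}\,A$ satisfies $\E\xi=0$, $\E\xi^2\ge1/2$, and $\E\xi^4\le C$. H\"older's inequality gives $\E\xi_+=\E|\xi|/2\ge c$. By the Paley--Zygmund inequality, $\PP(\xi\ge c_1)\ge2c_1$ for some $c_1=c_1(\varphi)>0$. Hence, on an event $\mathcal A$ of probability at least $c_1$, the matrix $A$ has $k=\lceil c_1D\rceil$ eigenvalues that are at least $t=c_1\sqrt{D/n}$.

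Use the prior $f=n^{-1/2}\vartheta$, and let $F_k$ be the $\chi^2_k$ distribution function. The statistician may abstain, and then gains $F_k(k)$. Otherwise, she names an orthogonal projection $\Pi$ of rank $k$ and a vector $v$, and gains $1\{|\Pi(\vartheta-v)|^2\le k/2\}$.

In $\mathcal W_n$, the posterior is Gaussian with covariance $I/2$. By Anderson's lemma, no rule gains more than $F_k(k)$ on average. In $\mathcal R_n$, the posterior is Gaussian with covariance $(2I+A)^{-1}$. On $\mathcal A$, name the projection onto the top $k$ eigenvectors of $A$ and the posterior mean, and abstain otherwise. The excess gain is at least
\[
c_1\big(F_k(k+kt/2)-F_k(k)\big)\ge c\min(1,\sqrt k\,t),
\]
because the $\chi^2_k$ density is at least $c/\sqrt k$ on $[k,k+\sqrt k]$. On the other hand, the excess gain is at most $\Delta_n+\PP(n^{-1/2}\vartheta\notin\F)$.\qed

\subsection{Proof of Theorem \ref{thm4}}
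Suppose that $s\log q\ge c_0\sqrt n$ along a subsequence. Constants may now depend on $c_0$. Put
\[
k=\min\big(s,\lceil\sqrt n/\log n\rceil\big),\qquad N=\min\big(\lfloor q/k\rfloor,\ \max(n^2,\lceil e^{\sqrt n/k}\rceil)\big).
\]
Then $k\to\infty$, $N\ge n^2$, and $k\log N\asymp\sqrt n$. Take $k$ disjoint blocks of $N$ covariates. The prior chooses one index $j_b$ uniformly from each block $b$, independently, and sets
\[
f=\theta\sum_bx_{j_b},\qquad\theta=\mu/\sqrt n,\qquad\mu=\sqrt{\log N}/10 .
\]

\emph{The decision problem.} An action consists of vectors $\mathbf x_j\in\R^n$, one for each covariate in the blocks, and a vector $v\in\R^n$. We require that for each block, and each probability vector $\pi$ on it with $\max_j\pi_j\le1/n$,
\begin{equation}\label{eq:adm}
\Big|\sum_j\pi_j\mathbf x_j\Big|^2\le C_1\log N,\qquad\Big\|\sum_j\pi_j\mathbf x_j\mathbf x_j^T\Big\|_{HS}^2\le C_1n .
\end{equation}
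The loss is $\ell(T)=\max(-\tau,\min(T,\tau))$, where $\tau$ is a large constant and
\[
T=\frac1{k\sqrt n}\Big(\Big|\sum_b\mathbf x_{j_b}-v\Big|^2-\sum_b|\mathbf x_{j_b}|^2\Big).
\]

\emph{The regression experiment.} For large $C_1$, the columns of the design satisfy \eqref{eq:adm} with probability tending to one. By convexity, it suffices to check the uniform distributions on $n$-element subsets of the blocks, of which there are at most $kN^n$. Each subset gives an $n\times n$ matrix with independent entries. The norm of its column sum is convex and $\sqrt n$-Lipschitz, with mean at most $n$. Its Schatten $4$-norm is convex and $1$-Lipschitz, with mean at most $Cn^{3/4}$. A convex $1$-Lipschitz function of independent variables bounded by $\kappa$ exceeds its mean by $u$ with probability at most $e^{-cu^2}$ \cite[Theorem 6.10]{BLM}. A union bound with $u=C\sqrt{n\log N}\le Cn^{3/4}$ proves the claim.

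Choose these columns and $v=\theta k(1+\theta^2k)^{-1}(Y^i)_{i\le n}$. Given the indices $j_b$, the variable $k\sqrt n\,T$ is a sum of $n$ independent terms. Each has mean $-\theta^2k^2/(1+\theta^2k)$ and variance at most $Ck^2$, since $\theta^2k\to0$. As $\sqrt n\,\theta^2k\asymp1$, we get $\E T\le-c_2<0$ and $\E T^2\le C$. The Bayes risk is therefore at most $-c_2+C/\tau+o(1)$.

\emph{The white noise experiment.} The statistics $Z_j=\sqrt n\,\mathbb Y(x_j)$ are sufficient. Under the posterior, the indices $j_b$ are independent, with weights $\pi_j$ proportional to $e^{\mu Z_j}$. With probability tending to one, $\max_j|Z_j|\le\mu+2\sqrt{\log N}$, and then $\pi_j\le N^{-0.58}\le1/n$ for all $j$.

Fix such data and any action. Let $m_b$ and $S_b$ be the posterior mean and covariance of $\mathbf x_{j_b}$. Put $\eta_b=\mathbf x_{j_b}-m_b$ and $w=\sum_bm_b-v$. Then
\[
k\sqrt n\,T=|w|^2-\sum_b|m_b|^2+2\sum_b(w-m_b)^T\eta_b+\sum_{b\ne b'}\eta_b^T\eta_{b'} .
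\]
By \eqref{eq:adm}, $\sum_b|m_b|^2\le C\sqrt n$ and $\|S_b\|_{HS}\le C\sqrt n$. With $t=|w|^2/(k\sqrt n)$, the posterior moments of $T$ thus satisfy
\[
t-C/k\le\E T\le t,\qquad\Var T\le C(1+t).
\]
If $t\le\tau/2$, then $\E(T-\tau)_+\le C(1+t)/\tau$. For large $\tau$, this gives $\E\ell(T)\ge-C/k-C/\tau$. If $t>\tau/2$ and $\tau$ is large, then $\PP(T\ge\tau/4)\ge1/2$ and $\E T_-\le C$, so that $\E\ell(T)\ge0$. The Bayes risk is therefore at least $-C/\tau-o(1)$.

For a fixed large $\tau$, the two Bayes risks eventually differ by at least $c_2/2$. Hence $\Delta_n\ge c_2/(4\tau)$ along the subsequence.\qed

\appendix
\section{Proof of Corollary \ref{cor1}}\label{app:cor}
Let $K=\lceil n^{1/(2\beta+1)}\rceil$. Let $U_{jl}$ consist of the centered piecewise polynomials of degree less than $k$ on $K2^l$ equal intervals. Since the marginal densities are bounded above and below, the equivalence of norms for polynomials on each interval gives $\|g\|_\infty^2\le CK2^l\|g\|^2$. It also shows that the projections are uniformly bounded on $L^r$. Whitney's theorem \cite{DL} then gives
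\[
\|f_j-\Pi_{jl}f_j\|_r\le C\omega_k\big(f_j,(K2^l)^{-1}\big)_r\le C2^{-\beta l}\sqrt{K/n}.
\]
Thus Assumption \ref{A2} holds. Since $K/\sqrt n\asymp\rho_n$, the upper bounds follow from Theorems \ref{thm1} and \ref{thm2}.

For the lower bounds, let first $r<\infty$. Put $d=\lfloor c_1n^{1/(2\beta+1)}\rfloor$ and $s'=\min(s,\lceil\sqrt n/d\rceil)$. Fix a smooth function $\phi\ne0$ with compact support in $(0,1)$ and integral zero. Let $W$ consist of the $g\in H$ such that $g_j=0$ for $j>s'$, and such that $g_j$ is the centered version of
\[
\sum_{i=0}^{d-1}\theta_{ji}\sqrt d\,\phi(dx_j-i)
\]
for $j\le s'$. Then $D=s'd$. Variances under the law of $X_j$ and under Lebesgue measure are comparable, so Assumption \ref{A1} gives $\|g\|^2\asymp\sum_{j,i}\theta_{ji}^2$. It follows that $\|g\|_\infty^2\le CD\|g\|^2$.

Let $\nu_j=(d^{-1}\sum_i|\theta_{ji}|^r)^{1/r}$. Then $\|g_j\|_{L^r[0,1]}\le C\sqrt d\,\nu_j$ and
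\[
\omega_k(g_j,t)_r\le C\min(1,(dt)^k)\sqrt d\,\nu_j\le Ct^\beta d^{\beta+1/2}\nu_j .
\]
For $g=n^{-1/2}\vartheta$, the coefficients are Gaussian with covariance at most $(C/n)I$. By Gaussian concentration, $\max_j\nu_j\le C/\sqrt n$ outside an event of probability $s'\exp(-d^{2/r})\le1/n$. If $c_1$ is small, this implies $g\in\F$. Theorem \ref{thm3} now gives $\Delta_n\ge c\min(1,sd/\sqrt n)$.

For $r=\infty$, we have $\max_{j,i}|\theta_{ji}|\le C\sqrt{\log n/n}$ outside an event of probability $1/n$. The same argument applies with $d=\lfloor c_1(n/\log n)^{1/(2\beta+1)}\rfloor$.\qed

\section{Proof of Lemma \ref{lem:gibbs}}\label{app:gibbs}
For a bounded function $F$, let $o_j(F)$ be its largest oscillation when only $x_j$ varies, and let $o(F)=(o_j(F))_j$. The conditional density of $X_j$ given $X_{-j}$ lies in $[e^{-2},e^2]$, and hence so does the marginal density. Therefore $w_j\le e^4$, which is Assumption \ref{A3}(i). We also have $o_k(w_j)\le Ca_{jk}$ for $k\ne j$.

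We construct the $u_j$ by iterating the averaged projection $T=q^{-1}\sum_jE_j$. The contraction argument is Dobrushin's; see \cite{Wu} for its use in proving a spectral gap. Changing $x_k$ tilts the conditional law of $X_j$ by a factor $e^v$, where $v$ has oscillation at most $4a_{jk}$. Along the tilts $e^{tv}$, the derivative of the probability of an event is the covariance of its indicator with $v$, which is at most $a_{jk}$ in absolute value. Hence
\[
o_j(E_jF)=0,\qquad o_k(E_jF)\le o_k(F)+a_{jk}o_j(F)\quad(k\ne j).
\]
The matrix $(a_{jk})$ has operator norm at most $\rho$. In Euclidean norm, we get $|o(TF)|\le\lambda|o(F)|$ with $\lambda=1-(1-\rho)/q$. Thus $\|T^iF\|_\infty=O(\lambda^i)$ for each bounded centered $F$. Since $T$ is self-adjoint, the spectral theorem shows that its norm on the centered functions in $L^2(P)$ is at most $\lambda$. In particular, for $g\in H$,
\[
(1-\rho)\|g\|^2\le q\langle g,(I-T)g\rangle=\sum_j\|(I-E_j)g_j\|^2\le|g|^2 .
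\]

Put $F=q^{-1}\sum_{i\ge0}T^ig$ and $u_jg=(I-E_j)F$. Then $\sum_ju_jg=q(I-T)F=g$ and $E_j(u_jg)=0$. Moreover,
\[
\sum_j\|u_jg\|^2=\langle F,g\rangle\le\frac{|g|^2}{(1-\rho)^2},\qquad\sum_j\|u_jg\|_\infty^2\le|o(F)|^2\le\frac{4|g|_\infty^2}{(1-\rho)^2}.
\]
The case $r=4$ follows from the Riesz--Thorin theorem for the mixed norm spaces $\ell^2(L^r(P))$ \cite{BP}, after composing with the projections onto the $H_j$. This proves Assumption \ref{A3}(ii).

It remains to prove the lower bound in Assumption \ref{A1}. Let $\chi_j=w_jg_j$. Then $E_j\chi_j=0$ and $\langle g,\chi_j\rangle=\|g_j\|^2$. For $k\ne j$,
\[
|\langle\chi_j,\chi_k\rangle|=|\langle\chi_j,g_k(I-E_j)w_k\rangle|\le Ca_{jk}\|g_j\|\|g_k\|.
\]
Hence $\|\sum_j\chi_j\|\le C|g|$, and $|g|^2=\langle g,\sum_j\chi_j\rangle\le C\|g\|\,|g|$.\qed

\section{Proof of Proposition \ref{prop:cex}}\label{app:cex}
Let $U$ and $U'$ be independent and uniform on $[0,1]$, and let $X_j=U+jU'$ modulo $1$. These variables are uniform and pairwise independent. Put $\phi_j(x)=\sqrt2\cos(2\pi x_j)$. Let $f=\sigma n^{-1/2}\phi_j$, where $(j,\sigma)$ is uniform on $\{1,\dots,q\}\times\{-1,1\}$. Then $f\in\F$ for large $n$.

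The sums $\sum_iY^i\phi_j(X^i)$, $j\le q$, are polynomials of degree at most $q+2$ in $5n$ variables, namely the $Y^i$ and the sines and cosines of $2\pi U^i$ and $2\pi U'^i$. Let $\mathcal S\subseteq\{-1,1\}^q$ be the set of their strict sign patterns. By Warren's theorem \cite{Wa}, $q$ polynomials of degree at most $d$ in $v\le q$ variables have at most $(4edq/v)^v$ such patterns. Thus $\log|\mathcal S|\le Cn\log q=o(q)$.

The statistician chooses $a\in\mathcal S$ and succeeds if $a_j=\sigma$. In $\mathcal R_n$, the observed sign pattern succeeds with probability tending to $\PP(N(0,1)\le1)>5/6$. In $\mathcal W_n$, the statistics $Z_j=\sqrt n\,\mathbb Y(\phi_j)$ are sufficient. With $\E_0$ denoting expectation at $f=0$, the success probability is at most
\[
\E_0\max_{a\in\mathcal S}\frac1{2q}\sum_je^{a_jZ_j-1/2}=\frac12+\frac{e^{-1/2}}{2q}\,\E_0\max_{a\in\mathcal S}\sum_ja_j\sinh Z_j .
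\]
At $f=0$, the $Z_j$ are independent standard normal variables. Conditioning on the $|Z_j|$ and applying Hoeffding's maximal inequality bounds the last term by $C\sqrt{\log|\mathcal S|/q}$, which tends to zero.\qed

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.
\bibitem{BP} A. Benedek and R. Panzone. The space $L^p$, with mixed norm. \emph{Duke Math. J.}, 28, 1961.
\bibitem{Bo} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields}, 178, 2020.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BCLZ} L. D. Brown, T. T. Cai, M. G. Low, and C.-H. Zhang. Asymptotic equivalence theory for nonparametric regression with random design. \emph{Ann. Statist.}, 30, 2002.
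\bibitem{BL} L. D. Brown and M. G. Low. Asymptotic equivalence of nonparametric regression and white noise. \emph{Ann. Statist.}, 24, 1996.
\bibitem{BZ} L. D. Brown and C.-H. Zhang. Asymptotic nonequivalence of nonparametric experiments when the smoothness index is $1/2$. \emph{Ann. Statist.}, 26, 1998.
\bibitem{CFP} T. A. Courtade, M. Fathi, and A. Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55, 2019.
\bibitem{DIT} A. Dalalyan, Y. Ingster, and A. B. Tsybakov. Statistical inference in compound functional models. \emph{Probab. Theory Related Fields}, 158, 2014.
\bibitem{DL} R. A. DeVore and G. G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem{GI} G. Gayraud and Y. Ingster. Detection of sparse additive functions. \emph{Electron. J. Stat.}, 6, 2012.
\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a, and J. Zinn. Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}. Birkh\"auser, 2000.
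\bibitem{JMR} M. Jirak, A. Meister, and A. Rohde. Asymptotic equivalence for nonparametric additive regression. arXiv:2602.10274, 2026.
\bibitem{KLH} W. Kim, O. B. Linton, and N. W. Hengartner. A computationally efficient oracle estimator for additive nonparametric regression with bootstrap confidence intervals. \emph{J. Comput. Graph. Statist.}, 8, 1999.
\bibitem{Kr} M. Kroll. Asymptotic equivalence of non-parametric regression with spherical regressors and Gaussian white noise. arXiv:2508.21656, 2025.
\bibitem{LY} L. Le Cam and G. L. Yang. \emph{Asymptotics in Statistics}. Springer, second edition, 2000.
\bibitem{LNP} M. Ledoux, I. Nourdin, and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.}, 25, 2015.
\bibitem{Me} A. Meister. Asymptotic equivalence of functional linear regression and a white noise inverse problem. \emph{Ann. Statist.}, 39, 2011.
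\bibitem{N} M. Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.}, 24, 1996.
\bibitem{RWY} G. Raskutti, M. J. Wainwright, and B. Yu. Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.}, 13, 2012.
\bibitem{RS} K. Ray and J. Schmidt-Hieber. The Le Cam distance between density estimation, Poisson processes and Gaussian white noise. \emph{Math. Stat. Learn.}, 1, 2018.
\bibitem{R} M. Rei{\ss}. Asymptotic equivalence for nonparametric regression with multivariate and random design. \emph{Ann. Statist.}, 36, 2008.
\bibitem{T} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.
\bibitem{W} M. Wahl. A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088, 2014.
\bibitem{Wa} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133, 1968.
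\bibitem{Wu} L. Wu. Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition. \emph{Ann. Probab.}, 34, 2006.
\end{thebibliography}
\end{document}
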